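\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\f}{\mathbf f}\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}
\newcommand{\vp}{\mathbf p}\newcommand{\bt}{\bm\theta}
\newcommand{\ve}{\varepsilon}\newcommand{\tF}{\widetilde F}

\begin{document}

\title[Restricted denominators on manifolds]{Diophantine approximation on manifolds with restricted denominators: dense sets and primes}
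\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every integer $q$ is the denominator of $\gg\psi^{n-1}q$ rational points within $\psi/q$ of a given smooth non-degenerate curve in $\R^n$, for $\psi$ as small as $q^{-2/(2n-1)+\ve}$. This passes Dirichlet's exponent in every dimension. It follows that on every smooth non-degenerate manifold Khintchine's theorem holds with denominators in an arbitrary set of positive lower density, and that prime denominators attain the optimal exponent $1/n$ almost everywhere. All results allow an inhomogeneous shift.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper asks which integers occur as denominators of rational points near a curve in $\R^n$, $n\ge2$. One expects about $\psi^{n-1}q$ points with denominator $q$ within $\psi/q$ of a non-degenerate curve. After summation over all $q\le Q$, the expected lower bound is known for $\psi\gg Q^{-3/(2n-1)}$, see \cite{Ber,BVVZ2}. For individual $q$ the known ranges are much shorter \cite{HS,CST}. Indeed, for large $n$ the expected upper bound can fail once $\psi$ is below roughly $q^{-4/n^2}$, see \cite{CST}. Metric problems, however, take place near $\psi=q^{-1/n}$. Thus, while approximation with restricted denominators is well understood in $\R^n$ \cite{Har}, much less is known on manifolds, as is pointed out in \cite[\S1.3]{BVVZ1}. We obtain a bound for almost every $q$ in a range that contains $\psi=q^{-1/n}$.

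All maps and manifolds are $C^\infty$. A manifold in $\R^n$ is \emph{non-degenerate} if, at almost every point, the partial derivatives of positive order of a local parametrisation span $\R^n$.

\subsection{Results for rational points near curves}

We write $|X|$ for Lebesgue measure and $\|\cdot\|$ for the sup-distance to the nearest integer point. Let $\f=(f_1,\dots,f_n)$ be defined near a compact interval $U$, with
\begin{equation}\label{curve}
f_1(x)=x,\qquad \det\big(\f'(x),\dots,\f^{(n)}(x)\big)\ne0\qquad(x\in U).
\end{equation}
Fix $\bt\in\R^n$. For an interval $B\subset U$ let
$$
\cR(q,\psi,B):=\{x\in B:\ qx-\theta_1\in\Z,\ \|q\f(x)-\bt\|<\psi\}.
$$

\begin{theorem}\label{t1}
There is $c=c(\f)>0$ with the following property. Let $\ve>0$, let $B\subset U$ be an interval and let $Q^{-2/(2n-1)}\le\psi\le Q^{-1/n^2}$. Then
$$
\#\cR(q,\psi,B)\ge c\,|B|\,\psi^{n-1}q
$$
for all but $O_{\f,B,\ve}(\psi^{-n+1/2-\ve})$ integers $q\in(Q/2,Q]$.
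\end{theorem}

\subsection{Restricted Diophantine approximation on manifolds}

For $\cD\subset\N$ and $\psi:\N\to[0,\infty)$, let $\cS_\cD(\psi,\bt)$ be the set of $\mathbf y\in\R^n$ with $\|q\mathbf y-\bt\|<\psi(q)$ for infinitely many $q\in\cD$. When $\psi(q)=q^{-\tau}$ we write $\cS_\cD(\tau,\bt)$.

\begin{theorem}\label{t2}
Let $\cM\subset\R^n$ be a non-degenerate manifold, let $\cD$ have positive lower density and let $\psi$ be non-increasing. Then $\cS_\cD(\psi,\bt)\cap\cM$ has full measure in $\cM$ if $\sum_{q\in\cD}\psi(q)^n=\infty$, and measure zero otherwise.
\end{theorem}

\begin{theorem}\label{t3}
Let $\cM\subset\R^n$ be a non-degenerate manifold and let $\mathcal P$ be the set of primes. Then $\cS_{\mathcal P}(\tau,\bt)\cap\cM$ has full measure in $\cM$ for $\tau<1/n$, and measure zero for $\tau>1/n$. If $\cM$ is a curve, then
$$
\dim\big(\cS_{\mathcal P}(\tau,\bt)\cap\cM\big)\ge\frac{n+1}{\tau+1}-n+1\qquad\text{for}\quad \frac1n\le\tau<\frac2{2n-1}.
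$$
\end{theorem}

\begin{remark}
For Khintchine's theorem on manifolds with $\cD=\N$ see \cite{Ber,BVVZ2,BY,BD}. The point of Theorems~\ref{t2} and~\ref{t3} is the full measure and dimension statements. Our proof of the measure zero statements does not use monotonicity. For the parabola and $\bt=\bm0$ that stronger form is due to Huang \cite{Hu}.
\end{remark}

\begin{remark}
Approximation by primes on curves was first studied by Harman and Jones \cite{HJ}, for the curves $(x,x^\lambda)$. For lines see \cite{BG}. These papers have smaller exponents but also make numerators prime, which we do not. Nor do we obtain the exact Khintchine criterion for $\mathcal P$.
\end{remark}

The three theorems follow from one estimate, Theorem~\ref{pairs}. It says that the critical values of the functions $\va\cdot\f$, $\va\in\Z^n$, rarely coincide modulo one. The reduction is carried out in \S\ref{s2}, and the remaining sections prove the estimate.

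\section{Detecting prescribed denominators}\label{s2}

Put $N:=n+\frac12$ and $A:=n^2+1$. Call $x\in U$ \emph{$(T,\eta)$-good} if the following holds both for $\mathbf g=(1,\f)$, $l=n+1$, and for $\mathbf g=\f'$, $l=n$. Whenever $T^{-3A}\le X_1\le\dots\le X_l\le T^{3A}$ and $X_1\cdots X_l<T^{-\eta}$, no non-zero $\va\in\Z^l$ satisfies
$$
|\va\cdot\mathbf g^{(j-1)}(x)|\le X_j\qquad(1\le j\le l).
$$
By Lemma~\ref{good} below, the remaining points have measure $O(T^{-\kappa})$. Here and later $\kappa$ denotes a small positive constant, which may depend on $\eta$ and change from line to line.

\begin{theorem}\label{pairs}
For every $\ve>0$ there is $\eta>0$ such that the following holds for large $T$ and $N\le2\sigma\le A$. Let $\mathcal X$ be a set of $(T,\eta)$-good points with at most $10$ points in any interval of length $T^{-\sigma}$. Then at most $T^{N+\ve}$ quadruples $(x,y,\va,\vb)\in\mathcal X^2\times(\Z^n\setminus\{\bm0\})^2$ satisfy
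$$
|\va|,|\vb|\le T^{1+\eta},\quad |\va\cdot\f'(x)|,|\vb\cdot\f'(y)|\le T^{1-\sigma+\eta},\quad \|\va\cdot\f(x)-\vb\cdot\f(y)\|\le T^{1-2\sigma+\eta}.
$$
\end{theorem}

We assume this theorem for the rest of the section. Fix $k_0\ge2$ and a non-zero $\Phi\ge0$ in $C_c^\infty(\R^n)$. Put
$$
\Phi_q(x):=\sum_{\vp\in\Z^n}\Phi\big(T(q\f(x)-\bt-\vp)\big),\qquad m_0:=T^{-n}\int\Phi .
$$

\begin{lemma}\label{var}
Let $\ve>0$, $B\subset U$ and $T^{N-1}\le Q\le T^{n^2}$. Put $r=(QT)^{-1/2}$. There is a function $0\le w\le1_B$, equal to $1$ on $B$ outside intervals of length $r$ and of total length $O(T^{-\kappa})$, such that
$$
\sum_{Q/k_0<q\le Q}\Big|\int w\,(\Phi_q-m_0)\Big|^2\ll m_0^2\,T^{N-1+\ve}.
$$
\end{lemma}

\begin{proof}
Write $r=T^{-\sigma}$, so that $Q^{-1}=T^{1-2\sigma}$. Take a smooth partition of unity $w_i$ adapted to the intervals $[(i-1)r,(i+1)r]$. Let $w$ be the sum of those $w_i$ whose interval lies in $B$ and contains a good point $x_i$. By Poisson summation,
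$$
m_0^{-1}\int w\,(\Phi_q-m_0)=\sum_i\sum_{\va\ne\bm0}c_\va\int w_i(x)\exp\big(2\pi\mathrm i\,q\,\va\cdot\f(x)\big)\,dx,
$$
where $c_\va\ll1$ does not depend on $q$ and decays rapidly in $|\va|/T$. Terms with $|\va|>T^{1+\eta/4}$ are negligible. By integration by parts, so are the remaining terms with $|\va\cdot\f'(x_i)|>T^{1-\sigma+\eta/2}$. In the other terms $\va\cdot\f(x)=\va\cdot\f(x_i)+O(T^{1-2\sigma+\eta/2})$.

Majorise the range of $q$ by a weight whose Fourier transform is supported in $[-1/Q,1/Q]$, and expand the square. Only quadruples counted in Theorem~\ref{pairs} contribute, and each contributes $O(Qr^2)=O(T^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1} modulo Theorem~\ref{pairs}]
Let $T=1/\psi$ and let $\Phi$ have small support. Then any $x$ with $\Phi_q(x)\ne0$, away from the endpoints of $U$, is within $\psi/q$ of $\cR(q,\psi,U)$. Apply Lemma~\ref{var} to the middle half of $B$. With $O(T^{N-1+\ve})$ exceptions we get $\int w\Phi_q\gg\psi^n|B|$. Each point of $\cR(q,\psi,B)$ accounts for $O(\psi/q)$ of this integral.
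\end{proof}

For the metric theorems we must also show that these points do not cluster.

\begin{lemma}\label{ubi}
Fix $\tau_1<2/(2n-1)$ and $0<\ve<1/10$, and let $U$ be a sufficiently short interval about a given point. Suppose that either $\cD$ has positive lower density and $V$ is a suitable large constant, or $\cD=\mathcal P$ and $V=Q^\ve$. Then there are $k_0,c>0$ with the following property. For every interval $B\subset U$, every large $Q=2^t$ and $Q^{-\tau_1}\le\psi\le Q^{-1/n}$, the points within $2\rho$ of
$$
\bigcup_{q\in\cD\cap(Q/k_0,Q]}\cR(q,\psi,U),\qquad\text{where}\quad\rho:=\frac{V}{Q^2\psi^{n-1}},
$$
cover a subset of $B$ of measure at least $c|B|$.
\end{lemma}

\begin{proof}
Take $T$ and $\Phi$ as in the last proof. Choose $k_0$ so that $\cD\cap(Q/k_0,Q]$ has at least $\Delta Q$ elements, where $\Delta>0$ is constant in the first case and $\Delta\asymp1/\log Q$ in the second. Put $L_j=q(f_j(x)-xf_j'(x))+p_1f_j'(x)-p_j$ and consider the body
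$$
\cK(x):=\{(q,\vp):\ |q|\le Q,\ |qx-p_1|\le Q\rho,\ |L_j|\le\psi\ (2\le j\le n)\}.
$$
It has volume $\asymp V$. Call $x$ \emph{regular} if $Y^{-1}\cK(x)$ contains $n+1$ independent integer vectors. We choose $Y$ so that $Y\Delta$ is large and the irregular points of $B$ have measure at most $\Delta|B|/10$.

In the first case we use \cite[Theorem~2.1]{BVVZ2}. It gives $c_1>0$, independent of $B$, such that for large $Q_1$ and $Q_1^{-3/(2n-1)}\ll\psi_1=o(1)$ the system
$$
|q|<c_1Q_1,\qquad|qx-p_1|<(\psi_1^{n-1}Q_1)^{-1},\qquad|L_j|<\psi_1
$$
has a non-zero integer solution only for a proportion at most $\Delta/10$ of $x\in B$. Let $Y$ be a large power of two, $Q_1=Q/Y$, $\psi_1=c_1\psi/Y$ and $V=c_1^{-n}Y^{n+1}$. By Minkowski's second theorem all other $x$ are regular.

In the second case let $Y=V^{1/(2n+2)}$. By Mahler's duality theorem, an irregular $x$ has a non-zero integer solution of $a_0+\va\cdot\f(x)\ll Y/Q$, $\va\cdot\f'(x)\ll Y/(Q\rho)$, $\va\ll Y/\psi$. Since $Y^{n+1}/V=Q^{-\ve/2}$, such an $x$ is not $(T,\eta)$-good for small $\eta$.

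Cut $B$ into intervals $J$ of length $\rho$. Call $J$ regular if it contains a regular point $x$ and $w=1$ on $J$. For such $J$ consider $\int_J\Phi(T(q\f(y)-\bt-\vp))\,dy$ as a function of real $(q,\vp)$ with $Q/k_0<q\le Q$. It is $O(\psi/Q)$, and it is supported in a translate of $O(1)\cK(x)$. When $(p_1+\theta_1)/q$ lies in $J$ at distance $\gg\rho/Y$ from the endpoints, Taylor's formula shows that it is $\psi/q$ times a Lipschitz function of $TL_2,\dots,TL_n$, up to $O(\psi/(QY))$. As $\Z^{n+1}$ has a fundamental domain in $O(Y^{-1})\cK(x)$, we may compare its sum with its integral. This gives
\begin{equation}\label{riemann}
\sum_{Q/k_0<q\le Q}\int_J\Phi_q=\big(1-k_0^{-1}+O(Y^{-1})\big)Qm_0|J|.
\end{equation}

By Lemma~\ref{var} and Cauchy's inequality, every set $S$ of integers in $(Q/k_0,Q]$ satisfies
$$
\sum_{q\in S}\int w\Phi_q=m_0\big(\#S\,|B|+O(QT^{-\kappa})\big).
$$
Take all $q$ and subtract \eqref{riemann}. This shows that the complement of the regular intervals contributes at most $\Delta Qm_0|B|/4$. Now take $S=\cD\cap(Q/k_0,Q]$. We find that the regular intervals contribute at least $\Delta Qm_0|B|/2$ to the sum over $S$.

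It remains to see that each regular $J$ contributes $O(\Delta Qm_0|J|)$ to that sum. In the first case this is \eqref{riemann}. In the second, a translate of $O(1)\cK(x)$ of volume $V'$ contains $V'/d+O(V/Y)$ integer points with $d\mid q$, for $d\le Y$. By Selberg's sieve it contains $O(V/\log Y)$ points with $q\in S$. Each contributes $O(\psi/Q)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and~\ref{t3} modulo Theorem~\ref{pairs}]
We first pass to curves by fibering, as in \cite{Py}. Suppose that the derivatives of order at most $l$ of a parametrisation $\mathbf g$ span $\R^n$ at $\mathbf x_0\in\R^d$. Let $\gamma(t)=(t^{b+(l+1)^i})_{i\le d}$ with $b$ large. The monomials of degree at most $l$ become distinct powers of $t$, all lower than those coming from the other monomials. Hence the derivatives of $t\mapsto\mathbf g(\mathbf x+\gamma(t))$ span $\R^n$ for all $(\mathbf x,t)$ near $(\mathbf x_0,0)$. The determinant in \eqref{curve} then has isolated zeros on each of these curves. By Fubini's theorem, a change of parameter and a permutation of coordinates, we may assume \eqref{curve}.

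\emph{Measure zero.} Let $\psi$ be any function with $\sum\psi(q)^n<\infty$. We may assume that $\psi(q)\ge q^{-1/(N-1)}$. Take $\Phi\ge1$ on $[-1,1]^n$. For $T$ a power of two, let $S_T$ be the set of $q$ with $1/(2T)<\psi(q)\le1/T$. Then $\sum_T\#S_T\,T^{-n}<\infty$.

Van der Corput's lemma gives $\int_U\exp(2\pi\mathrm i\,q\,\va\cdot\f)\ll q^{-1/n}$ for $\va\ne\bm0$. So $\int_U\Phi_q\ll T^{-n}$ when $q>T^{n^2}$. The other $q\in S_T$ lie in $O(\log T)$ dyadic blocks covered by Lemma~\ref{var}. Therefore the set of $x$ with a solution $q\in S_T$ has measure
$$
\ll\#S_T\,T^{-n}+\big(T^{-\kappa}+T^{-1/4+\ve}\big)\log T.
$$
The Borel--Cantelli lemma finishes this case.

\emph{Divergence in Theorem~\ref{t2}.} By monotonicity the series $\sum\min\{\psi(q)^n,1/q\}$ diverges. By the measure zero case we may therefore assume that $2q^{-\tau_1}\le\psi(q)\le q^{-1/n}$ for large $q$, where $1/n<\tau_1<2/(2n-1)$.

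We use the following form of the ubiquity theorem of \cite{BDV}. Suppose that the $\rho_t$-neighbourhoods of finite sets $R_t$, where $\rho_t\to0$, eventually cover a fixed proportion of every interval. Suppose also that $r_{t+1}\le r_t/2$ and $\sum r_t/\rho_t=\infty$. Then almost every point is within $r_t$ of $R_t$ for infinitely many $t$.

Apply this to the sets of Lemma~\ref{ubi} with $\psi(2^t)/2$ in place of $\psi$, and with $r_t$ a small multiple of $\psi(2^t)2^{-t}$. Since $r_t/\rho_t\asymp2^t\psi(2^t)^n$, the result follows.

\emph{Theorem~\ref{t3}.} Let $1/n\le\tau<2/(2n-1)$ and $\psi=Q^{-\tau}/2$. By Lemma~\ref{ubi} and the density theorem, almost every $x$ lies in infinitely many of the intervals of radius $2\rho\asymp Q^{-2+(n-1)\tau+\ve}$. For $\tau=1/n$ this gives $\|q\f(x)-\bt\|\ll q^{-1/n+\ve}$ for infinitely many primes $q$. In general, shrink the radii to a small multiple of $Q^{-1-\tau}$. By the mass transference principle \cite{BV}, the resulting limsup set has dimension at least $(2-(n-1)\tau-\ve)/(1+\tau)$. Let $\ve\to0$.
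\end{proof}

\section{Quantitative non-divergence}

We use the polynomial case of the theorem of Kleinbock and Margulis \cite[Proposition~3.2 and Theorem~5.2]{KM}. Let $J$ be an interval and let $\mathsf h:3^lJ\to\mathrm{GL}_l(\R)$ be polynomial of bounded degree. Suppose that $\sup_J\|\mathsf h(x)\mathbf v_1\wedge\dots\wedge\mathsf h(x)\mathbf v_r\|_\infty\ge1$ for all independent $\mathbf v_i\in\Z^l$. Then $\mathsf h(x)\Z^l$ has a non-zero vector shorter than $\epsilon$ only on a subset of $J$ of measure $O(\epsilon^{\kappa}|J|)$.

\begin{lemma}\label{good}
For every $\eta>0$, the points of $U$ that are not $(T,\eta)$-good have measure $O(T^{-\kappa})$.
\end{lemma}

\begin{proof}
At the cost of a power of $\log T$ we may fix the $X_j$. Cut $U$ into intervals $J$ of length $T^{-\eta_1}$, with $\eta_1$ small. Any solution has $|\va|\ll T^{3A}$. So on $J$ we may replace $\mathbf g$ by a Taylor polynomial of bounded degree, if we double the $X_j$. Let $\mathsf h(x)$ have rows $T^{-\eta/(2l)}X_j^{-1}\mathbf g^{(j-1)}(x)$.

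At any point, an $r$-dimensional space of functions $\va\cdot\mathbf g$ has a basis with distinct orders of vanishing less than $l$. Its Wronskian therefore vanishes to order at most $l^2$. By compactness, the Wronskian of $\mathbf v_1\cdot\mathbf g,\dots,\mathbf v_r\cdot\mathbf g$ has supremum $\gg|J|^{l^2}$ on $J$. Also $X_1\cdots X_r\ll T^{-r\eta/l}$, since the $X_j$ increase. So the minor on the first $r$ rows verifies the hypothesis above. Apply the theorem with $\epsilon\asymp T^{-\eta/(2l)}$.
\end{proof}

\section{Valuations, dimension and configurations}\label{s4}

Only exponents of $T$ matter in Theorem~\ref{pairs}, and we argue by contradiction. It is therefore convenient to work in a sufficiently saturated and homogeneous nonstandard extension $\FF$ of $\R$. Fix an infinite $T\in\FF$ and an infinitesimal $\eta>0$. From now on `integer' means nonstandard integer, `good' means $(T,\eta)$-good, and all exponents are standard reals.

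Put $\nu(z):=-\operatorname{st}(\log|z|/\log T)$, and for vectors take the minimum over coordinates. Then $\cO=\{\nu\ge0\}$ is a valuation ring with ordered residue field. We write $[z]_s:=T^{-s}\lfloor T^sz\rfloor$ and $\BB(z,s):=\{z':\nu(z'-z)\ge s\}$.

For a function or formal series $g$ with Taylor coefficients $g_j$ at a point, let $\nu_s(g):=\inf_j(\nu(g_j)+js)$. Suppose that $\nu(g_j)\ge-C-j\zeta$ with $\zeta<s$. Then truncation at a high standard degree makes an error of arbitrarily large valuation, so we may treat $g$ as a polynomial. In that case $\nu_s$ is the Gauss valuation of the ball, and it does not depend on the centre. The \emph{reduction} of $g$ on the ball is the polynomial over the residue field obtained by rescaling the ball to $\cO$ and normalising $g$.

\subsection{Dimension}
For an internal set $X$ put $\delta(X):=\operatorname{st}(\log\#X/\log T)$. For an intersection of definable sets take the infimum over definable supersets. Types are taken over $\R\cup\{T,\eta\}$, in the language of ordered fields with $\Z$, $\exp$ and the derivatives of $\f$. We write $\delta(z/C)$ for the dimension of the type of $z$ over $C$, and call its realisations \emph{conjugates} of $z$.

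This is Hrushovski's coarse dimension \cite{Hr}. We use three standard facts, see \cite[\S2.1]{BB}. It is invariant under conjugation. It satisfies $\delta(z,z'/C)=\delta(z/C,z')+\delta(z'/C)$. A set $X$ that is type-definable over $C$ has a \emph{generic} element $z$, meaning that $\delta(z/C)=\delta(X)$.

\begin{lemma}\label{branch}
Let $p$ be a bounded point of $\FF$ or $\FF^2$ and put $b(s)=\delta([p]_s/C)$. Say that $p$ \emph{branches} at $s>0$ if $b(s')<b(s)$ for all $s'<s$. In that case $p$ has conjugates $p^0=p,p^1,\dots$ over $C$ with $\nu(p^i-p^j)=s$ for $i\ne j$. They can be chosen so that in each coordinate the valuation of the difference, truncated at $A$, does not depend on $i\ne j$. Moreover, $p$ branches at $s-\ve$ for arbitrarily small $\ve>0$.
\end{lemma}

\begin{proof}
The function $b$ is non-decreasing and Lipschitz. Given $s'<s$, choose $s''<s$ with $b(s'')>b(s')$. The conjugates over $C,[p]_{s'}$ cannot lie in finitely many balls $\BB(\cdot,s'')$. So infinitely many of them have all mutual valuations in $[s',s'']$. Ramsey's theorem and saturation give the sequence. Finally, $p$ branches at the least point where $b$ takes any given value slightly below $b(s)$.
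\end{proof}

A \emph{module} $M$ is a set of vectors given by countably many conditions $\nu(\ell(v))\ge0$, with $\ell$ linear, which bound all the coordinates. We write $G(M)$ for its group of integer points.

\begin{lemma}\label{lat}
Let $G_1,G_2$ be bounded type-definable groups of integer vectors. Let $M$ be a module, let $W$ be the span of $G(M)$ and let $k=\dim W$.
\begin{itemize}
\item[(a)] If $\ell$ is linear and $\nu(\ell)\ge b$ on $G_1$, then the subgroup where $\nu(\ell)\ge b+z$, $z\ge0$, has dimension at least $\delta(G_1)-z$.
\item[(b)] $\delta(G_1+G_2)+\delta(G_1\cap G_2)\ge\delta(G_1)+\delta(G_2)$.
\item[(c)] $\delta(G(T^zM))\ge\delta(G(M))+kz$ for every real $z$.
\item[(d)] For some $z>0$, every conjugate of $M$ contained in $T^zM$ has the same $W$.
\item[(e)] Let $M$ and $M^+\supset W\cap M$ be given by finitely many conditions. Then $W\cap M$ is the $\cO$-span of finitely many points of $G(M)$. If an alternating form has valuation at least $b$ on $W\cap M$ and attains valuation $b-z$ on $W\cap M^+$, then $\delta(G(M^+))\ge\delta(G(M))+z$.
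\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the pigeonhole principle. The module $M$ is a decreasing intersection of symmetric convex bodies. By saturation, one of them, containing $T^zM$ for some $z>0$, has no integer point outside $W$. This gives (d).

The number of integer points in a symmetric convex body of $W$ is $\gg$ its volume divided by the covolume. It is also $\ll$ this quantity if the points span $W$. This gives (c). In (e), a reduced basis generates $W\cap M$. By elementary divisors the volume grows by at least $T^{z+o(1)}$ on passing to $W\cap M^+$.
\end{proof}

\begin{lemma}\label{single}
Let $\BB(x,\sigma)$ contain a good point, where $\sigma>0$. Let $0\le h\le2A$, $b\le A$ and $n_*=\min\{n,3\}$. Consider integer vectors of valuation at least $-h$. The group of $\va$ with $\nu_\sigma(T^{-h}\va\cdot(\f-\f(x)))\ge b$ is trivial or has dimension at most $nh-\sum_{j=1}^{n_*}(b-j\sigma)_+$. The group of $(a_0,\va)$ with $\nu_\sigma(T^{-h}(a_0+\va\cdot\f))\ge b$ is trivial or has dimension at most $(n+1)h-\sum_{j=0}^{n_*}(b-j\sigma)_+$.
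\end{lemma}

\begin{proof}
By goodness, a non-zero vector forces the stated bound to be non-negative. Apply this after lowering $h$ as far as Lemma~\ref{lat}(c) allows.
\end{proof}

\subsection{Configurations}
To $v=(a_0,\va,\vb)\in\FF^{2n+1}$ and an exponent $h$ we attach
$$
F=T^{-h}\va\cdot\f,\qquad\tF=T^{-h}\vb\cdot\f,\qquad E(x,y)=F(x)-\tF(y)+T^{-h}a_0 .
$$
Call $v$ \emph{proper} if $\va\ne\bm0$ and $\vb\ne\bm0$. Consider parameters
$$
0\le h\le1,\quad\sigma>0,\quad\zeta\ge0,\quad2\sigma+\zeta\le\alpha\le A,\qquad e:=Nh,\quad t:=\alpha-2\sigma-\zeta .
$$
Let $p=(x,y)$ be such that $\BB(x,\sigma)$ and $\BB(y,\sigma)$ contain good points. Let $\gamma(x+u)=y+\sum_{j\ge1}\gamma_ju^j$ be a formal curve with $\nu(\gamma_1)=0$ and $\nu(\gamma_j)\ge-(j-1)\min\{\zeta,\sigma\}$. If $n=2$ we require $\nu(\gamma_j)\ge0$ instead.

Let $F_j,\tF_j,E_j$ be the coefficients of $F$ at $x$, of $\tF$ at $y$, and of $E(\cdot,\gamma(\cdot))$ at $x$. Let $M$ be the module given by $\nu(v)\ge-h$ and
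\begin{align}
\nu(F_j),\ \nu(\tF_j)&\ge\zeta+(2-j)\sigma&&(j\ge1),\label{level}\\
\nu(E_j)&\ge\alpha-j\sigma&&(j\ge0).\label{acc}
\end{align}
These data form a \emph{configuration} with parameters $(h,\sigma,\zeta,\alpha)$ if $G=G(M)$ contains a proper vector.

When $t=0$ the curve is irrelevant, because \eqref{level} implies \eqref{acc} for $j\ge1$. The case $t>0$ describes coincidences that persist along a curve, such as $\va=\vb$ along $x=y$. Put
$$
I:=\delta(G),\quad\beta(s):=\delta([p]_s),\quad\beta:=\beta(\sigma),\quad
\Psi:=\beta+I-\max\{e-\tfrac32\zeta,\ 2e-\alpha-3\zeta\}.
$$

\begin{proposition}\label{main}
Every configuration has $\Psi\le0$.
\end{proposition}

\section{Proof of Proposition~\ref{main}}

We take a worst configuration and produce a worse one from sums and intersections of the groups of its neighbours. Playing sums of sublattices against their intersections is an idea familiar from \cite{EMM}. We begin with some general estimates.

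\subsection{General estimates}
Let
$$
K:=\sum_{j=1}^{n_*}(\zeta+(2-j)\sigma)_+\ge\sigma+2\zeta,\qquad K':=\sum_{j=0}^{n_*}(\alpha-j\sigma)_+\ge\alpha+K+2t .
$$
Composition with $\gamma$ preserves $\nu_\sigma$. So by Lemma~\ref{single} the improper vectors of $G$ have dimension at most $((n+1)h-K')_+$. Projecting to $\va$, we get $nh\ge K$ and
\begin{equation}\label{triv}
I\le nh-K+((n+1)h-K')_+\le\max\{e-K,\ 2e-K-K'\}.
\end{equation}
Since $\beta\le2\sigma$, it follows that $\Psi\le\sigma$.

Write the rank of $G$ as $(1+\chi)N$, so that $\chi\le1$, and put $c:=e-K-I$. Suppose that $K'\ge e$. Then $c\ge0$. Raising $e$ to $K'$ and comparing Lemma~\ref{lat}(c) with \eqref{triv} gives $I+(1+\chi)(K'-e)\le K'-K$, that is,
\begin{equation}\label{rank}
\chi\,(K'-e)\le c .
\end{equation}

The next lemma is the Cauchy--Schwarz inequality.

\begin{lemma}\label{CS}
For $i=1,2$ let $(h,\sigma_i,\zeta_i,\alpha_i)$ be parameters with $\alpha_i=2\sigma_i+\zeta_i$, and let $h\le\alpha'\le\min\alpha_i$. Let $\BB(x,\sigma_1)$ and $\BB(y,\sigma_2)$ contain good points. Let $v$ be a proper integer vector with $\nu(v)\ge-h$ and $\nu(E(x,y))\ge\alpha'$. Suppose that $F$ satisfies \eqref{level} with $\sigma_1,\zeta_1$ and $\tF$ satisfies it with $\sigma_2,\zeta_2$. Then there are configurations with these two sets of parameters, with centres $p^i$ and proper vectors $v^i$, such that
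$$
2\delta(v,[x]_{\sigma_1},[y]_{\sigma_2})\le\sum_{i=1,2}\big(\delta(v^i,[p^i]_{\sigma_i})+\alpha_i-\alpha'\big).
$$
Both halves of $(v^1,p^1)$ are conjugates of $(\va,x)$, and both halves of $(v^2,p^2)$ are conjugates of $(\vb,y)$.
\end{lemma}

\begin{proof}
Let $u_1=(\va,[x]_{\sigma_1})$ and let $\xi_1$ be the fractional part of $\va\cdot\f([x]_{\sigma_1})$. Define $u_2,\xi_2$ likewise. Up to sets of dimension zero, $u_1,u_2$ determine $a_0$, and $[\xi_1]_{\alpha'-h}$ and $[\xi_2]_{\alpha'-h}$ determine each other. If $\omega$ is the common dimension of the last two, then $\delta(u_1,u_2)\le\delta(u_1)+\delta(u_2)-\omega$.

Pair $(\va,x)$ with a conjugate over $[\xi_1]_{\alpha_1-h}$ whose copy of $u_1$ is generic over $u_1$. This gives $(v^1,p^1)$, with
$$
\delta(v^1,[p^1]_{\sigma_1})=2\delta(u_1)-\delta([\xi_1]_{\alpha_1-h})\ge2\delta(u_1)-\omega-(\alpha_1-\alpha').
$$
Do the same for $u_2$ and add.
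\end{proof}

\begin{lemma}\label{cubic}
If $n\ge3$, a configuration with parameters $(h,\sigma,\sigma,3\sigma)$ has $2\beta\le e$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>e/4$. Then $c_0:=nh-3\sigma$ lies in $[0,nh/4)$. For a vector $w$ put $g_w=E_w([x]_\sigma,\cdot)$, expanded at $y$. Let $v\in G$ be proper.

The degree of the reduction of $g_v$ on $\BB(y,s)$ is the left derivative of $\nu_s(g_v)$, and it is non-increasing in $s$. Say it is at least $2$ on $(0,s_2]$, equal to $1$ on $(s_2,s_1]$ and equal to $0$ on $(s_1,\sigma]$. Put $\omega=2(s_1-s_2)+3(\sigma-s_1)$. From $\nu_\sigma(g_v)\ge3\sigma$ we get $\nu_s(g_v)\ge3s_2+\omega$ for $s\ge s_2$. So Lemma~\ref{single} gives $3s_2+3\omega\le nh$. As $s_2\ge\sigma-\omega/2$, we obtain $\omega\le2c_0/3<nh/6$.

Hence $s_0:=(n+1)h/6-\omega/3$ satisfies $\omega/2<s_0<s_2$. All coefficients of $g_v$ lie in $\cO$. Treating the indices $j\le3$ and $j\ge4$ separately, we get $\nu_{s_0}(g_v)\ge3s_0+\omega/2$.

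Let $M_0$ be the module of $w$ with $\nu(w)\ge-h$, with $F$ satisfying \eqref{level}, and with $\nu_{s_0}(g_w)\ge3s_0+\omega/2$. It contains $v$ and is defined over $C=([x]_\sigma,[y]_{s_0})$. Since $6s_0+2\omega=(n+1)h$, Lemma~\ref{single} gives $\delta(G(M_0))\le c_0$. Put $b(s)=\delta([y]_s/C)$. We claim that
\begin{equation}\label{three}
3b(s_2)+\delta(v/C,[y]_{s_2})\le c_0 .
\end{equation}

Let $M(s,a)=\{w\in M_0:\nu_s(g_w)\ge a\}$. Consider the pairs $(s,a)$ with $s_0\le s\le s_2$ for which some integer $w\in M_0$ has $\nu_s(g_w)=a$ and reduction of degree at least $2$. By \eqref{curve}, $a$ is bounded. By saturation these pairs form a compact set, on which $3b(s)+\delta(G(M(s,a)))$ is upper semicontinuous. Take a maximiser with least $s$. If $s=s_0$, then \eqref{three} follows.

Suppose that $s>s_0$. Let $W$ be the span of $G(M(s,a))$, and let $d\ge2$ be the largest degree of reduction of a member of this group with $\nu_s(g_w)=a$. For small $\ve$ the pair $(s-\ve,a-d\ve)$ is also admissible, and its module $M^+$ contains $W\cap M(s,a)$. By minimality of $s$, the point $y$ branches at $s$.

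So for some small $\ve$ there are conjugates $y^1,y^2$ such that $y,y^1,y^2$ have mutual valuations $s-\ve$. By Lemma~\ref{lat}(d) they have the same $W$. They give two vectors of $W\cap M^+$ whose reductions are non-zero multiples of $(X-X_1)^d$ and $(X-X_2)^d$, with $0,X_1,X_2$ distinct. On this pair the form $g_w(y)g'_{w'}(y)-g_{w'}(y)g'_w(y)$ has valuation $2a-s-(2d-1)\ve$. On $M(s,a)$ it has valuation at least $2a-s$. By Lemma~\ref{lat}(e) the dimension of the group grows by at least $3\ve$, while $b$ falls by at most $\ve$. This contradicts the choice of $s$ and proves \eqref{three}.

In the range where the degree is $1$, the vector $v$ locates $y$. Thus $b(s_1)-b(s_2)$ is at most $\delta(v/C,[y]_{s_2})$, and it is also at most $s_1-s_2$. With \eqref{three} this gives
$$
b(\sigma)\le\tfrac13c_0+\tfrac23(s_1-s_2)+\sigma-s_1=\tfrac13(c_0+\omega).
$$
Therefore $\beta\le\sigma+s_0+b(\sigma)\le(3n+1)h/6\le e/2$.
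\end{proof}

\subsection{An extremal configuration}
Suppose that Proposition~\ref{main} is false. Since $\Psi\le\sigma$, a maximising sequence of configurations has a subsequence along which the parameters, $\beta$ and $I$ converge, with $\sigma$ bounded away from $0$.

The supremum is attained at the limit parameters. Indeed, take finitely many of the defining conditions, including the lower bound for $\#G$, and relax them by $T^\ve$. The values $[p]_\sigma$ for which they can be met form a definable set of dimension at least $\lim\beta$. Take a generic element of the intersection of these sets and use saturation.

The same argument shows that the maximising parameters form a compact set. From now on we fix a configuration with $\Psi>0$ maximal and, subject to this, with $h+\sigma+\alpha$ minimal. Let $W$ be the span of $G$. Call a vector \emph{active} if $\nu(F_2)=\nu(\tF_2)=\zeta$.

\begin{lemma}\label{norm}
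If $n=2$ then $\zeta=0$. In all cases $\zeta<\sigma$, $e=\alpha+\frac32\zeta$, and $G$ contains an active vector.
\end{lemma}

\begin{proof}
If $n=2$, then \eqref{curve} forces $\nu(v)\ge\zeta-h$ on $M$. So $G$ is also the group for $(h-\zeta,\sigma,0,\alpha-\zeta)$. This has larger $\Psi$ unless $\zeta=0$.

If $e\ge\alpha+\frac32\zeta$, then $\beta\le2\sigma$ and $nh\ge K$ give
$$
I\ge\Psi+2e-\alpha-3\zeta-2\sigma\ge\Psi+\max\{0,\ (n+1)h-\alpha-K\}.
$$
Thus $I$ exceeds the dimension of the improper vectors. If $e>\alpha+\frac32\zeta$, we could therefore lower $h$ slightly, and by Lemma~\ref{lat}(c) this would not lower $\Psi$. So $e\le\alpha+\frac32\zeta$. If $t>0$ there is equality, since otherwise we could lower $\alpha$.

It follows that $K+K'\ge2e$, and so $K'\ge(n+1)h$. Hence \emph{every subgroup of $G$ of positive dimension contains a proper vector}. Also $I\le e-K\le K'-e$, so \eqref{rank} gives $\chi_+I\le c$.

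Let $n\ge3$. Suppose that $G$ meets the module with parameters $(h,s,s,3s)$ at $p$ in a subgroup of dimension at least $I'$, where $0\le I'\le I$, which contains a proper vector. If we lower $e$ by less than $I'/(1+\chi)$, a proper vector remains. So Lemma~\ref{cubic} gives
\begin{equation}\label{base}
2\beta(s)\le e-I'+\chi_+I'\le e-I'+c .
\end{equation}
If $\zeta\ge\sigma$, then $n\ge3$ and $K=3\zeta$. Now \eqref{base} with $s=\sigma$ and $I'=I$ reads $2\beta\le3\zeta+2c$. Then $\beta+I\le e-\frac32\zeta$, which is false. So $\zeta<\sigma$ and $K=\sigma+2\zeta$.

Next, we have
\begin{equation}\label{tie}
E_1=F_1-\gamma_1\tF_1,\qquad E_2=F_2-\gamma_1^2\tF_2-\gamma_2\tF_1 .
\end{equation}
Suppose that $t>0$ and that no vector of $G$ is active. By \eqref{tie}, $\nu(F_2),\nu(\tF_2)\ge\zeta+\ve$ on $G$ for some small $\ve>0$. The subgroup where $\nu(F_1)\ge\sigma+\zeta+\ve$ has dimension at least $I-\ve$. By \eqref{tie} it belongs to the parameters $(h,\sigma,\zeta+\ve,\alpha)$. This raises $\Psi$, a contradiction.

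Finally let $t=0$. Then \eqref{triv} gives
\begin{equation}\label{ah}
2I\le2(nh-K)\le\alpha-h .
\end{equation}
Choose a generic proper $v\in G$, so that $\delta(v,[p]_\sigma)=\beta+I$. Suppose that it is not active. In Lemma~\ref{CS}, applied with our parameters twice, both new pairs $(v^i,[p^i]_\sigma)$ must have dimension $\beta+I$. So we may assume that both $\nu(F_2)$ and $\nu(\tF_2)$ exceed $\zeta$.

If $\nu(F_1),\nu(\tF_1)>\sigma+\zeta$, then $v$ belongs to $(h,\sigma-\ve,\zeta+2\ve,\alpha)$, and $\delta(v,[p]_{\sigma-\ve})\ge\beta+I-2\ve$. Otherwise $v$ belongs to $(h,\sigma-\ve,\zeta+\ve,\alpha-\ve)$. In that case a partial derivative of $E$ has valuation $\sigma+\zeta$ throughout $\BB(p,\sigma-\ve)$. Hence $\nu(E(p))\ge\alpha$ gives $\delta(v,[p]_{\sigma-\ve})\ge\beta+I-\ve$. Both cases raise $\Psi$.

So $v$ is active. The critical point of $E$ then locates $p$, and $\delta(v,[p]_{\sigma-\ve})=\beta+I$. If $e<\alpha+\frac32\zeta$, the parameters $(h,\sigma-\ve,\zeta,\alpha-2\ve)$ would contradict minimality.
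\end{proof}

We now have
\begin{equation}\label{big}
\beta+I=\alpha+\Psi,\qquad I>\zeta+t+2\sigma-\beta .
\end{equation}
Moreover, any configuration with parameters $(h,\sigma',\zeta+z,\alpha-d)$ and invariants $\beta',I'$ satisfies
\begin{equation}\label{ext}
\beta'+I'\le\beta+I+\max\{-\tfrac32z,\ d-3z\},\qquad\text{strictly if }\sigma'-d<\sigma .
\end{equation}

\begin{lemma}\label{merge}
Let $s=\sigma-\ve\in(\zeta,\sigma)$ and suppose that $\beta(s)\ge\beta-\ve$. Let $M_0=M,M_1,\dots$ be conjugate modules with the same $W$, whose centres satisfy $\nu(p^i-p^j)=s$. Then there is no line on which the residues of $T^{2s+\zeta}E_w$ on $\BB(p,s)$ vanish for all $i$ and all $w\in W\cap M_i$.
\end{lemma}

\begin{proof}
Suppose that there is such a line. Choose active $v^i\in G(M_i)$, and let $(x^i,y^i)\in\BB(p^i,\sigma)$ be the critical point of $E_{v^i}$. The reduction of $E_{v^i}$ on $\BB(p,s)$ is a non-degenerate diagonal form centred at this point. So the line passes through all these centres and is not parallel to an axis.

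Let $\gamma^*$ be a curve with slope of valuation zero that passes through $\BB((x^i,y^i),s')$, where $s'>\zeta$. Differentiating at $x^i$ shows that
\begin{equation}\label{near}
\nu_{s'}\big(E_{v^i}(\cdot,\gamma^*)\big)\ge\alpha'\quad\Longrightarrow\quad\nu\big(\gamma^*(x^i)-y^i\big)\ge\alpha'-s'-\zeta .
\end{equation}
Apply this to the curve defining $M_i$. We find that $\nu(E(x^i,y^i))\ge\alpha$ and $\nu(\tF'(y^i))\ge\sigma+\zeta$ on $M_i$.

Write $v=v^0$. Take square roots in $F(x)-F(x^0)=\tF(y)-\tF(y^0)$. This gives a branch $y=\gamma^*(x)$ through $(x^0,y^0)$ that reduces to our line and has $\nu(\gamma^*_j)\ge-(j-1)\zeta$. Along it $E_v$ is a constant of valuation at least $\alpha$.

Let $\Lambda$ be the sum of a large finite number of the $W\cap M_i$. Let $d\ge0$ be least such that $\nu_s(E_w(\cdot,\gamma^*))\ge\alpha-d$ on $\Lambda$. By assumption $\alpha-d>2s+\zeta$. The module $M^+$ with parameters $(h,s,\zeta,\alpha-d)$ and curve $\gamma^*$ contains $\Lambda$. We show that $\delta(G(M^+))\ge I+\ve+d$, which contradicts \eqref{ext}.

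For $i\ne0$ we have $\nu(\tF'_v(y^i))=s+\zeta$. If $d=0$, apply Lemma~\ref{lat}(e) to $M_i$ and the linear form $\tF'(y^i)$.

If $d>0$, choose $w\in\Lambda$ attaining $\alpha-d$. The reduction of $E_w(\cdot,\gamma^*)$ has degree at most $(\alpha-3\zeta)/(s-\zeta)$. Hence $\nu(E_w(x^i,\gamma^*(x^i)))=\alpha-d$ for one of our $i\ne0$. Put
$$
J(y)=E_w(x^i,y)\tF'_v(y)-E_v(x^i,y)\tF'_w(y).
$$
At $y=\gamma^*(x^i)$ this has valuation $\alpha-d+s+\zeta$. By \eqref{near}, $\nu(\gamma^*(x^i)-y^i)\ge\alpha-d-s-\zeta>s$. Between these two points $E_v$ and $E_w$ have valuation at least $\alpha-d$, and $J'=E_w\tF''_v-E_v\tF''_w$. So $\nu(J(y^i))=\alpha-d+s+\zeta$ as well. As an alternating form in $(v,w)$, $J(y^i)$ has valuation at least $\alpha+\sigma+\zeta$ on $M_i$. Lemma~\ref{lat}(e) completes the proof.
\end{proof}

\begin{lemma}\label{nobranch}
If $t=0$, then $p$ does not branch at $\sigma$.
\end{lemma}

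\begin{proof}
Suppose that it does. Let $\Lambda_\ve$ be the intersection of $W$ with the module for $(h,\sigma-\ve,\zeta,\alpha-2\ve)$. Give weights to the normalised forms defining $M$: weight $2$ to $E(p)$, weight $1$ to $F_1,\tF_1$, and weight $0$ to $F_2,\tF_2$ and the coordinates.

Choose a basis $w_i$ of $W\cap M$ whose residues are in echelon form for increasing weight. Let $d_i$ be the weight of the $i$-th pivot. For small $\ve$ the vectors $T^{d_i\ve}w_i$ form a basis of $\Lambda_\ve$. So the residues of $T^{\alpha-2\ve}E_w$ on $\BB(p,\sigma-\ve)$, for $w\in\Lambda_\ve$, form a space $V=V_0\oplus V_1\oplus V_2$. Here $V_j$ consists of forms of degree $j$ centred at $p$, and it does not depend on $\ve$. By Lemma~\ref{lat}(e), the integer points of $\Lambda_\ve$ have dimension at least
\begin{equation}\label{gain}
I+(2\dim V_0+\dim V_1)\ve .
\end{equation}
An active vector gives a non-degenerate form $P\in V_2$.

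Let $p'$ be a conjugate with $\nu(p'-p)=\sigma-\ve$, where $\ve>0$ is small. It has the same $W$ and the same $\Lambda_\ve$. So $V$ is graded about $p'$ too, with the same leading forms $V_j$. Subtracting the two Euler operators, we see that $V$ is stable under the derivative $\partial$ in the direction $p'-p$. In particular $0\ne\partial P\in V_1$.

If $\dim V_1=2$, then $V_0\ne0$. Since $\beta(\sigma-\ve)\ge\beta-2\ve$, \eqref{gain} contradicts \eqref{ext}.

So $\dim V_1=1$, and $\partial P\in V_1$ determines the direction. The same applies to any two conjugates near $p$. Thus one coordinate of $[p]_\sigma$ determines the other locally, and $\beta(\sigma-\ve)\ge\beta-\ve$. If $V_0\ne0$, then \eqref{gain} again contradicts \eqref{ext}. If $V_0=0$, then $\partial V_1=\partial^2V_2=0$, so $V$ vanishes on a line. This contradicts Lemmas~\ref{branch} and~\ref{merge}.
\end{proof}

\begin{lemma}\label{tpos}
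We have $t>0$.
\end{lemma}

\begin{proof}
Suppose that $t=0$. Let $\tau\le\tau_0:=(\sigma-\zeta)/2$ be maximal with $\beta(\sigma-\tau)=\beta$. By Lemma~\ref{nobranch}, $\tau>0$. Since $\beta\le2(\sigma-\tau)$, \eqref{big} gives $I>2\tau$.

Suppose first that $\tau=\tau_0$. If $\zeta=0$, then $\beta\le\sigma$ and $I\le e-\sigma$, so $\Psi\le0$. Otherwise $n\ge3$. Impose $\nu(F_2),\nu(\tF_2)\ge\zeta+\tau$ and apply \eqref{base} with $s=\sigma-\tau$ and $I'=I-2\tau$. This gives $2\beta\le2\sigma+\zeta+2c$, and again $\Psi\le0$.

So $0<\tau<\tau_0$, and $p$ branches at $\sigma-\tau$. Take conjugates $p^i=(x^i,y^i)$, $1\le i\le4$, from Lemma~\ref{branch}, with groups $G_i$. By symmetry we may assume that for $i\ne j$
$$
\nu(x^i-x^j)=\sigma-\tau,\qquad\min\{\nu(y^i-y^j),\sigma\}=\sigma-\tau',\qquad D:=\tau-\tau'\in[0,\tau].
$$
Put $H=G_2\cap G_3$, $H'=G_1\cap G_4$ and $L=G_1\cap(G_2+G_3)$. Number the points so that $\delta(H)\le\delta(H')$. By Lemma~\ref{lat}(b),
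\begin{equation}\label{sum}
3I\le\delta(G_1+G_2+G_3)+\delta(L)+\tfrac12\delta(H+H')+\tfrac12\delta(H\cap H').
\end{equation}

Take all coefficients at $p^1$. Let $\Gamma(r_1,z_1;r_2,z_2;d)$ be the group of integer $v$ with $\nu(v)\ge-h$ and $\nu(E(p^1))\ge\alpha-d$, such that $F$ and $\tF$ satisfy \eqref{level} with $(\sigma-r_1,\zeta+z_1)$ and $(\sigma-r_2,\zeta+z_2)$ respectively. Suppose that it contains a proper vector, that $0\le r_i\le\tau$, and that $0\le d_i:=2r_i-z_i\le d\le2\tau$. Then $\alpha-d\ge h$ by \eqref{ah}. Since $\beta(\sigma-\tau)=\beta$, Lemma~\ref{CS} and \eqref{ext} bound its dimension by
$$
I+\tfrac12\sum_{i=1,2}\big(\max\{-\tfrac32z_i,\ d_i-3z_i\}+d-d_i\big).
$$
We use three cases:
\begin{align*}
\Gamma_1&=\Gamma(\tau,0;\ \tau,\tfrac34D;\ 2\tau),&\delta(\Gamma_1)&<I+2\tau-\tfrac98D,\\
\Gamma_2&=\Gamma(\tau,\tau;\ \tau-\tfrac16D,\tau-\tfrac13D;\ \tau),&\delta(\Gamma_2)&\le I-\tfrac32\tau+\tfrac14D,\\
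\Gamma_3&=\Gamma(\tau,\tau+D;\ \tau',\tau';\ \tau'),&\delta(\Gamma_3)&\le I-\tfrac32\tau .
\end{align*}
Both $\Gamma_1$ and $\Gamma_2$ contain the subgroup of $G_1$ where $\nu(F_2),\nu(\tF_2)\ge\zeta+\tau$. This has dimension at least $I-2\tau>0$, so they contain proper vectors. The third bound will be used only when $\Gamma_3$ contains one.

We now estimate the four terms in \eqref{sum}. Note that $3(\sigma-\tau)\ge\alpha-\tau$ and $4(\sigma-\tau)\ge\alpha$.

\emph{First term.} By Taylor's formula, the vectors of $G_1+G_2+G_3$ with $\nu(\tF_2)\ge\zeta+\frac34D$ lie in $\Gamma_1$. So $\delta(G_1+G_2+G_3)<I+2\tau-\frac38D$.

\emph{Second term.} The form $E(p^2)+\frac12(p^3-p^2)\cdot\nabla E(p^2)$ is symmetric in $p^2,p^3$ when $E$ is quadratic. So it has valuation at least $\alpha-\tau$ on $G_2+G_3$. On $G_1$ it equals
$$
F_2(x^2-x^1)(x^3-x^1)-\tF_2(y^2-y^1)(y^3-y^1)
$$
up to terms of valuation at least $\alpha-\tau$. Hence on $L$ the condition $\nu(\tF_2)\ge\zeta+\tau-\frac13D$ implies $\nu(F_2)\ge\zeta+\tau$, and so membership of $\Gamma_2$. Thus $\delta(L)\le I-\frac12\tau-\frac1{12}D$.

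\emph{Third term.} On $H$ and on $H'$ the gradient of $E$ has valuation at least $\sigma+\zeta$ at two of the points. So on $H+H'$ we have
$$
\nu(F_2)\ge\zeta+\tau,\quad\nu(\tF_2)\ge\zeta+\tau',\quad\nu(F_1),\nu(\tF_1)\ge\sigma+\zeta,\quad\nu(E(p^1))\ge\alpha-\tau .
$$
Raising the bound on $\nu(\tF_2)$ by $\frac23D$ brings us into $\Gamma_2$. Thus $\delta(H+H')\le I-\frac32\tau+\frac{11}{12}D$.

\emph{Fourth term.} On $H\cap H'$ the function $E(\cdot,y^1)$ has valuation at least $\alpha-\tau'$ at all four $x^i$. By Lagrange interpolation, $\nu_{\sigma-\tau}(E(\cdot,y^1))\ge\alpha-\tau'$. So $H\cap H'\subset\Gamma_3$. This group has dimension zero or contains a proper vector. In both cases $\delta(H\cap H')\le I-\frac32\tau$.

On adding, the terms in $\tau$ cancel, and so do those in $D$, because $-\frac38-\frac1{12}+\frac{11}{24}=0$. So \eqref{sum} gives $3I<3I$, a contradiction.
\end{proof}

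\begin{lemma}\label{isol}
We have $\beta(\sigma-\ve)=\beta$ for small $\ve>0$.
\end{lemma}

\begin{proof}
Let $(p^*,\gamma^*)$ be a conjugate of $(p,\gamma)$ with $p^*\in\BB(p,\sigma)$, and let $G^*$ be its group. We first show that $\nu_\sigma(\gamma-\gamma^*)\ge\sigma+t$. Otherwise this valuation is $\sigma+t-z$ with $0<z\le t$. Then $G+G^*$ belongs to $(h,\sigma,\zeta,\alpha-z)$, so $\delta(G+G^*)\le I+z$ by \eqref{ext}.

On $G\cap G^*$, the divided difference $(\tF\circ\gamma-\tF\circ\gamma^*)/(\gamma-\gamma^*)$ has $\nu_\sigma\ge\sigma+\zeta+z$. The two curves reduce to lines whose slopes have the same sign. So no cancellation occurs in the leading coefficient, and the divided difference has the same Gauss valuation as $\tF'$. By \eqref{acc}, the same lower bound holds for $F'$. Thus $G\cap G^*$ belongs to $(h,\sigma,\zeta+z,\alpha)$.

Its dimension is therefore at most $\max\{0,I-\frac32z\}$. This is less than $I-z$, because $I>t$. That contradicts Lemma~\ref{lat}(b).

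By saturation, it follows that $\nu_{\sigma-\ve}(\gamma-\gamma^*)\ge\sigma+t-o(1)$ as $\ve\to0$, uniformly over conjugates with $p^*\in\BB(p,\sigma-\ve)$. For small $\ve$ these conjugates have the same $W$, by Lemma~\ref{lat}(d). Their centres lie on $\gamma$ up to valuation $\sigma$, so $\beta(\sigma-\ve)\ge\beta-\ve$. Since $t>0$, the residues in Lemma~\ref{merge} vanish on the reduction of $\gamma$. By that lemma and Lemma~\ref{branch}, $p$ cannot branch at $\sigma$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{main}]
Put $u=\sigma-\zeta$, $\mu=(\alpha-3\zeta)/u$ and $m=\lfloor\mu\rfloor$. Then $t=(\mu-2)u$ and $m\ge2$. We claim that
\begin{equation}\label{chi}
(2m-3)\chi\le1 .
\end{equation}
This is clear if $m=2$ or $\chi\le0$, so assume otherwise. By \eqref{big},
$$
c<\beta-\sigma-\tfrac12\zeta\le u+\tfrac12\zeta .
$$
Also $K'-e\ge3\alpha-3\sigma-e=(2\mu-3)u+\frac32\zeta$. So \eqref{rank} gives \eqref{chi} if $m=3$ or $\zeta=0$.

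In the remaining case $n\ge3$, $K'=4\alpha-6\sigma$ and $I>t\ge2u$. Impose $\nu(F_1)\ge2\sigma$ and $\nu(F_2)\ge\sigma$. By \eqref{tie} the same bounds then hold for $\tF$. So \eqref{base} applies with $s=\sigma$ and $I'=I-2u\le e-3\sigma$. It gives $2\beta\le3\sigma+c+\chi(e-3\sigma)$. Together with $c<\beta-\sigma-\frac12\zeta$, this yields $c<u+\chi(e-3\sigma)$. By \eqref{rank},
$$
u>\chi(K'-2e+3\sigma)=\chi(2\mu-3)u .
$$
This proves \eqref{chi}.

The bounds on $F_j,\tF_j,\gamma_j$ imply that $\nu(E_j)\ge(3-j)\zeta$ on $M$ for $j\ge1$. For $j>m$ and small $\ve$ this is at least $\alpha-j(\sigma-\ve)$. Using \eqref{acc} for $j\le m$, we get $\nu_{\sigma-\ve}(E(\cdot,\gamma))\ge\alpha-m\ve$ on $M$.

Now impose $\nu(F_2)\ge\zeta+\ve$. By \eqref{tie} this also gives $\nu(\tF_2)\ge\zeta+\ve$. Then lower $e$ by $(m-\frac32)\ve$. We obtain a group with parameters
$$
e'=e-(m-\tfrac32)\ve,\qquad\sigma'=\sigma-\ve,\qquad\zeta'=\zeta+\ve,\qquad\alpha'=\alpha-m\ve ,
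$$
which satisfy $e'=\alpha'+\frac32\zeta'$. By Lemma~\ref{lat}(a),(c) and \eqref{chi}, its dimension is at least
$$
I-\ve-(1+\chi)(m-\tfrac32)\ve\ge I-m\ve>0 .
$$
So it is a configuration. By Lemma~\ref{isol} and \eqref{big} its value of $\Psi$ is at least ours, while $h+\sigma+\alpha$ has decreased. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{pairs}}

Suppose that the theorem fails for some $\ve>0$. Then it fails along a sequence with $\eta\to0$ and $T\to\infty$. So in \S\ref{s4} we may choose $T$ and $\eta$ for which it fails. Replace $\sigma$ by its standard part. For each quadruple being counted, let $-a_0$ be the integer nearest to $\va\cdot\f(x)-\vb\cdot\f(y)$.

Then $v=(a_0,\va,\vb)$ is a proper vector of the configuration with parameters $(1,\sigma,0,2\sigma)$ at $p=(x,y)$. By the spacing of $\mathcal X$, the pairs $(v,[p]_\sigma)$ with this property form a type-definable set of dimension at least $N+\ve$. A generic pair gives a configuration with $\beta+I\ge N+\ve$. On the other hand $2\sigma\ge N$, so Proposition~\ref{main} gives
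$$
\beta+I\le\max\{N,\ 2N-2\sigma\}=N .
$$
This contradiction proves the theorem. \qed

\end{document}
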